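\documentclass[twoside]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{amsthm} \theoremstyle{definition}
\usepackage{cite}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fm}{\mathbb{F}_{q^m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dC}{\mathcal{C}^{\perp}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\row}{row}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks
\begin{document}
\title{A Short Proof of the Leakage Theorem for Relative Generalized Rank Weights and Its Applications to Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

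\begin{abstract}
Kurihara, Matsumoto and Uyematsu proved that the worst-case information leakage of a nested coset coding scheme, over all linear network codes, is governed by the \textit{relative dimension/intersection profile} (RDIP) and the \textit{relative generalized rank weight} (RGRW) of the dual codes. Their theorem allows any joint distribution of the message and the transmitted packets. This paper proves it in full by choosing one basis and applying the chain rule for entropy once. The upper bound, the lower bound and the condition for zero leakage are all read off from the same basis. We also give short proofs of their characterization of the error correction capability, for coherent and noncoherent networks together, and of the properties of their strongly secure scheme. As a by-product, for $q\geq 3$ the packet length needed to send $l$ secret packets in $n$ packets with strong security drops from $l+n$ to $n$.
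\end{abstract}

\section{Introduction}\label{sect:intro}
In \textit{secure network coding} \cite{Cai2011}, a source sends $n$ packets through a network whose nodes form linear combinations over $\Fq$, while an adversary reads $\mu$ links. The usual encoder is the \textit{nested coset coding scheme} \cite{Ozarow1984,Zamir2002}. The message selects a coset of a linear code $\C_2$ inside a larger code $\C_1$, and a random word of that coset is sent. If the adversary can only read coordinates, the leakage is described by generalized Hamming weights \cite{Wei1991} and their relative versions \cite{Luo2005}.

Silva and Kschischang \cite{Silva2011} showed that rank-metric codes give \textit{universal} guarantees, which hold whatever network code is used. Kurihara, Matsumoto and Uyematsu \cite{Kurihara2015} then determined the universal performance of every pair $\C_2\subsetneqq\C_1\subseteq\Fm^n$ by introducing the RDIP and the RGRW. A special case of the RGRW was introduced independently in \cite{Oggier2012}.

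\subsection{Our Aims and Motivations}
The main theorem of \cite{Kurihara2015} locates the worst-case leakage in an interval around the RDIP of the dual codes. The two ends of the interval are given by relative entropies, which measure the nonuniformity of the message and of the encoder. Later work contains a short proof for uniform distributions \cite{MPM2016}, but the only proof that we know of the full statement is the original one. Our aim is a proof of the full statement that needs less than the known proof of the uniform case. We also treat the other two principal results of \cite{Kurihara2015}, on error correction and on explicit strongly secure schemes.

\subsection{Our Contributions}
Let $S$ be the message, $X$ the transmitted word and $W$ the adversary's observation. In suitable linear coordinates $X$ consists of three blocks. The first is equivalent to $W$, and the first two together are equivalent to $(W,S)$. The equivocation $H(S|W)$ is then the middle term of the chain rule for $H(X)$. Since no term exceeds the length of its block, we find that \textit{the equivocation is at most the length of the middle block, and falls short of it by at most $\dim\C_1-H(X)$.} This is Lemma~\ref{lma:key}, and the main theorem (Theorem~\ref{thm:main}) follows by optimizing over the tapped links.

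For error correction, one matrix multiplication removes the unknown transfer matrix. The coherent and noncoherent theorems then form a single cycle of three implications (Theorem~\ref{thm:error}).

For the strongly secure scheme, all the stated properties follow from the rank of one linear map (Theorem~\ref{thm:scheme}). This argument asks less of the code than \cite{Kurihara2015} does, and so permits shorter packets (Proposition~\ref{prop:codes}).

The proofs use elementary linear algebra and the basic properties of entropy \cite[Ch.~2]{Cover2006}, and no result of \cite{Kurihara2015} is assumed. The Singleton-type bounds and the auxiliary estimates of the maximum strength in that paper are not needed and are not reproved.

\begin{table*}
\centering
\caption{Proofs relating the leakage to dimensions of subspaces}
\label{tbl:comparison}
\begin{tabular}{|l||l|l|}
\hline
Proof & Distributions covered & Steps\\
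\hline\hline
\cite[Lemma 6]{Silva2011} & Uniform encoder (upper bound), & A separate argument for each bound\\
& uniform message (lower bound) & \\
\hline
\cite[Proposition 4]{MPM2016} & Uniform message and encoder & Two entropies are evaluated, then the result is dualized\\
\hline
\cite[Appendix A]{Kurihara2015} & Arbitrary & Four entropies are evaluated, then a duality lemma, a separate\\
& & count for the lower bound, and a change of distribution\\
\hline
Lemma~\ref{lma:key} & Arbitrary & One basis and one use of the chain rule\\
\hline
\end{tabular}
\end{table*}

\subsection{Difference Between Our Proofs and Earlier Ones}
Table~\ref{tbl:comparison} compares the proofs of the leakage formula. Counting dimensions to bound entropies is common to all of them. The earlier proofs compute the mutual information from several separately evaluated entropies. We evaluate none of these entropies, and we work in the dual codes from the start, so that no duality lemma is needed. For uniform distributions, Byrne et al.\ \cite{Byrne2026} deduce from \cite{MPM2016} that the equivocation is a conditional rank in a $q$-polymatroid. Up to normalization, that rank is the length of our middle block.

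The lemmas of Section~\ref{sect:param} are known \cite{Stichtenoth1990,Kurihara2015}, and we include proofs so that no work is left to them. Error correction is treated in \cite{Kurihara2015} through the discrepancy functions of \cite{Silva2009a}; see \cite{MP2016,MPK2019} for later treatments of more general schemes. Our converse follows the argument of \cite[Theorem 2]{Silva2011}. Our direct part uses the packet header in the spirit of \cite{Silva2008}, but needs neither discrepancies nor subspace distances.

The scheme of Section~\ref{sect:scheme} is that of \cite{Kurihara2015}, which adapts \cite{Nishiara2009} and answers a question of \cite{Silva2009}. The codes that give shorter packets are the linearized Reed--Solomon codes of Mart\'inez-Pe\~nas \cite{MP2018}. They were applied to multishot network coding in \cite{MPK2019}, but we have not seen them used for universal strong security.

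\subsection{Organization}
Section~\ref{sect:param} recalls the RDIP and the RGRW. Section~\ref{sect:security} proves the main theorem and its consequences. Section~\ref{sect:error} deals with error correction and Section~\ref{sect:scheme} with the explicit scheme. Section~\ref{sect:conc} concludes the paper.

\section{Relative Parameters of Linear Codes and Their Properties}\label{sect:param}

\subsection{Notations and Preliminaries}
Vectors are rows. Subspaces, dimensions and the row space $\row(B)$ of a matrix are taken over $\Fm$ unless we say otherwise, and $\dC$ is the dual of $\C$ under the standard inner product. Logarithms have base $q^m$, and $[x]^+\triangleq\max\{x,0\}$.

Fix an $\Fq$-basis of $\Fm$. Expanding each entry of $x\in\Fm^n$ as a column gives a matrix $\phi(x)\in\Fq^{m\times n}$, and $\phi(xB)=\phi(x)B$ for every matrix $B$ over $\Fq$. The \textit{rank weight} of $x$ is $\rk x\triangleq\rank\phi(x)$, and $\wt x$ is its Hamming weight.

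Let $\Gamma$ be the family of subspaces $V\subseteq\Fm^n$ with $V^q=V$, where the $q$-th power acts on every entry.

\begin{lemma}[\cite{Stichtenoth1990}]\label{lma:gamma}
A subspace belongs to $\Gamma$ if and only if it has a basis in $\Fq^n$.
\end{lemma}
\begin{IEEEproof}
A basis in $\Fq^n$ is fixed by the $q$-th power, so its span is in $\Gamma$. Conversely, if $R$ is the reduced row echelon basis of $V$, then its entrywise $q$-th power is that of $V^q$. By uniqueness, $V^q=V$ forces the entries of $R$ to lie in $\Fq$.
\end{IEEEproof}

\subsection{Definitions of the Parameters}
Throughout, $\C_2\subsetneqq\C_1\subseteq\Fm^n$ are linear codes and $l\triangleq\dim\C_1-\dim\C_2$. For a subspace $V$, put
\begin{align*}
\kappa_V(\C_1,\C_2)\triangleq\dim(\C_1\cap V)-\dim(\C_2\cap V).
\end{align*}

\begin{definition}[RDIP and RGRW \cite{Kurihara2015}]
For $0\leq\mu\leq n$ and $1\leq j\leq l$,
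\begin{align*}
K_{R,\mu}(\C_1,\C_2)&\triangleq\max\{\kappa_V(\C_1,\C_2):V\in\Gamma,\ \dim V=\mu\},\\
M_{R,j}(\C_1,\C_2)&\triangleq\min\{\dim V:V\in\Gamma,\ \kappa_V(\C_1,\C_2)\geq j\}.
\end{align*}
For $\mu>n$ we set $K_{R,\mu}\triangleq K_{R,n}=l$.
\end{definition}

\subsection{Basic Properties}
\begin{lemma}\label{lma:profile}
We have
\begin{align}
K_{R,\mu}(\C_1,\C_2)=\max_{B\in\Fq^{\mu\times n}}\kappa_{\row(B)}(\C_1,\C_2).\label{eq:profile}
\end{align}
This quantity starts from $0$ and grows with $\mu$ in steps of $0$ or $1$. It is at least $j$ if and only if $\mu\geq M_{R,j}(\C_1,\C_2)$.
\end{lemma}
\begin{IEEEproof}
The number $\kappa_V$ is the dimension of the image of $\C_1\cap V$ in $\C_1/\C_2$. Hence appending a row to $B$ raises $\kappa_{\row(B)}$ by $0$ or $1$. By Lemma~\ref{lma:gamma}, the spaces $\row(B)$ in \eqref{eq:profile} are the members of $\Gamma$ of dimension at most $\mu$. Each of them can be enlarged to dimension $\min\{\mu,n\}$ by adjoining unit vectors. The three assertions follow.
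\end{IEEEproof}

\begin{lemma}\label{lma:first}
$M_{R,1}(\C_1,\C_2)=\min\{\rk c:c\in\C_1\setminus\C_2\}$.
\end{lemma}
\begin{IEEEproof}
We have $\kappa_V\geq1$ exactly when $V$ contains some $c\in\C_1\setminus\C_2$. For $B\in\Fq^{\mu\times n}$, the relation $c=uB$ is the same as $\phi(c)=\phi(u)B$. The least $\mu$ for which such a factorization exists is $\rank\phi(c)$.
\end{IEEEproof}

\section{Universal Security Performance}\label{sect:security}

\subsection{Wiretap Model and Coding Scheme}
\begin{definition}[Nested Coset Coding Scheme]
Fix a linear bijection $\psi:\Fm^l\to\C_1/\C_2$. A random message $S\in\Fm^l$ is sent as a random word $X$ of the coset $\psi(S)$. The joint distribution $P_{S,X}$ is otherwise arbitrary.
\end{definition}

An adversary on $\mu$ links observes $BX^\T$ for some $B\in\Fq^{\mu\times n}$. Let $U_{\mathcal A}$ be uniform on a set $\mathcal A$. The nonuniformity of the message and that of the encoder are the relative entropies
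\begin{align*}
D_S&\triangleq D(S\|U_{\Fm^l})=l-H(S),\\
D_X&\triangleq D(X\|U_{\psi(S)}|S)=\dim\C_2-H(X|S).
\end{align*}
Since $X$ determines $S$, we have
\begin{align}
D_S+D_X=\dim\C_1-H(X).\label{eq:total}
\end{align}

\subsection{Security Criteria}
\begin{definition}[\cite{Kurihara2015}]
The \textit{universal equivocation} and the \textit{maximum leakage} are
\begin{align*}
\Theta_\mu&\triangleq\min_{B\in\Fq^{\mu\times n}}H(S|BX^\T),\\
L_\mu&\triangleq\max_{B\in\Fq^{\mu\times n}}I(S;BX^\T)=H(S)-\Theta_\mu .
\end{align*}
For $\Z\subseteq\{1,\dots,l\}$, write $S_\Z\triangleq(S_i:i\in\Z)$. The \textit{universal maximum strength} $\Omega$ is the largest $\omega$ with the following property: when $X$ is uniform on $\C_1$, we have $I(S_\Z;BX^\T)=0$ for every nonempty $\Z$ and every $B$ over $\Fq$ with $\omega-|\Z|+1$ rows.
\end{definition}

\subsection{Security in Terms of the RDIP and the RGRW}
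The following lemma is the only place in this section where entropy is estimated.

\begin{lemma}\label{lma:key}
Let $B\in\Fm^{\mu\times n}$, $V=\row(B)$, $W=BX^\T$ and $\kappa=\kappa_V(\dC_2,\dC_1)$. For every $P_{S,X}$, each value of $W$ is compatible with at most $q^{m(l-\kappa)}$ messages, and
\begin{align}
l-\kappa-\bigl(\dim\C_1-H(X)\bigr)\leq H(S|W)\leq l-\kappa.\label{eq:key}
\end{align}
\end{lemma}
\begin{IEEEproof}
Extend a basis of $\dC_1$ along the chain
\begin{align*}
\dC_1\ \subseteq\ \dC_1+V\ \subseteq\ \dC_2+V\ \subseteq\ \Fm^n,
\end{align*}
adding $a$, $b$ and $c$ vectors in turn. Then $a+b+c=\dim\C_1$, and the formula for the dimension of a sum gives
\begin{align*}
b=\dim(\dC_2+V)-\dim(\dC_1+V)=l-\kappa.
\end{align*}
Let $Y_1\in\Fm^a$, $Y_2\in\Fm^b$ and $Y_3\in\Fm^c$ be the inner products of $X$ with the added vectors.

The inner products of $X$ with $\dC_1$ are zero. Knowing those with $V$ amounts to knowing $W$. Knowing those with $\dC_2$ amounts to knowing the coset $X+\C_2$, that is, $S$. Therefore
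\begin{align*}
Y_1\leftrightarrow W,\quad (Y_1,Y_2)\leftrightarrow(W,S),\quad (Y_1,Y_2,Y_3)\leftrightarrow X,
\end{align*}
where $\leftrightarrow$ means that each side determines the other. Given $W$, the message is thus a function of $Y_2$. So it takes at most $q^{mb}$ values, and $H(S|W)=H(Y_2|Y_1)\leq b$. Finally, by the chain rule,
\begin{align*}
H(X)&=H(Y_1)+H(Y_2|Y_1)+H(Y_3|Y_1,Y_2)\\
&\leq a+H(S|W)+c.
\end{align*}
Since $a+c=\dim\C_1-b$, this is the left inequality in \eqref{eq:key}.
\end{IEEEproof}

We now obtain the main theorem of \cite[Section III-D]{Kurihara2015}.

\begin{theorem}\label{thm:main}
Let $K=K_{R,\mu}(\dC_2,\dC_1)$.
\begin{enumerate}
\item For every $P_{S,X}$,
\begin{align*}
K-D(S\|U_{\Fm^l})\leq L_\mu\leq K+D(X\|U_{\psi(S)}|S).
\end{align*}
Equivalently, $H(S)-D_X-K\leq\Theta_\mu\leq l-K$.
\item If $X$ is uniform on $\C_1$, then $L_\mu=K$ and $\Theta_\mu=l-K$.
\item If $L_\mu=0$ and every message has positive probability, then $K=0$.
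\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Subtracting \eqref{eq:key} from $H(S)=l-D_S$ and using \eqref{eq:total}, we get
\begin{align*}
\kappa-D_S\leq I(S;W)\leq\kappa+D_X
\end{align*}
for each $B$. By \eqref{eq:profile}, maximizing over $B\in\Fq^{\mu\times n}$ gives 1). In 2), we have $D_S=D_X=0$. In 3), $S$ is independent of $W$ for each $B$, so every value taken by $W$ is compatible with all $q^{ml}$ messages. Lemma~\ref{lma:key} then forces $\kappa=0$.
\end{IEEEproof}

Lemma~\ref{lma:profile} restates the theorem in terms of the RGRW.

\begin{corollary}
Let $M_j=M_{R,j}(\dC_2,\dC_1)$, where $1\leq j\leq l$.
\begin{enumerate}
\item If $\mu<M_j$, then $L_\mu\leq j-1+D_X$.
\item If $\mu\geq M_j$, then $L_\mu\geq j-D_S$.
\item If $\mu=M_j$ and $X$ is uniform on $\C_1$, then $L_\mu=j$.
\item If $L_\mu=0$ and every message has positive probability, then $\mu<M_1$.\hfill\IEEEQED
\end{enumerate}
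\end{corollary}

Next we consider parts of the message. For nonempty $\Z$, let $\C_{3,\Z}$ be the subcode of $\C_1$ formed by the words whose message vanishes on $\Z$. The cosets of $\C_{3,\Z}$ in $\C_1$ are labeled linearly and bijectively by the values of $S_\Z$. So $X$ is a nested coset encoding of $S_\Z$ for the pair $\C_{3,\Z}\subsetneqq\C_1$, and Theorem~\ref{thm:main} holds with $(S_\Z,\C_{3,\Z})$ in place of $(S,\C_2)$.

\begin{theorem}\label{thm:strength}
The universal maximum strength is
\begin{align*}
\Omega=\min_{\emptyset\neq\Z\subseteq\{1,\dots,l\}}\bigl\{M_{R,1}(\dC_{3,\Z},\dC_1)+|\Z|\bigr\}-2.
\end{align*}
\end{theorem}
\begin{IEEEproof}
Let $X$ be uniform on $\C_1$. By Theorem~\ref{thm:main} and Lemma~\ref{lma:profile}, $I(S_\Z;BX^\T)$ vanishes for all $B\in\Fq^{\mu\times n}$ if and only if $\mu<M_{R,1}(\dC_{3,\Z},\dC_1)$. Substitute $\mu=\omega-|\Z|+1$. (If this number is negative, neither side imposes a condition.)
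\end{IEEEproof}

\section{Universal Error Correction Capability}\label{sect:error}

\subsection{Coherent and Noncoherent Systems}
In this section we identify $x\in\Fm^n$ with the matrix $\phi(x)$. A sink has $N$ incoming links and a transfer matrix $A\in\Fq^{N\times n}$ with $\rank A\geq n-\rho$. We assume $0\leq\rho\leq n$ and $N\geq n-\rho$, so that such matrices exist. The effect of $t$ error packets is to add a product of two matrices over $\Fq$ with inner dimension $t$, that is, an arbitrary matrix $E$ of rank at most $t$.

In the \textit{coherent} system, the sink knows $A$ and receives $xA^\T+E$. In the \textit{noncoherent} system, $A$ is unknown and the source adds the identity matrix as a header \cite{Silva2008}. The packets then have length $n+m$, and the sink receives
\begin{align*}
\begin{bmatrix}I_n\\ x\end{bmatrix}A^\T+E,
\end{align*}
where the error may also corrupt the header. In either system, the scheme is \textit{universally $t$-error-$\rho$-erasure-correcting} if the sink can recover the message for all $x\in\C_1$ and all admissible $A$ and $E$.

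\subsection{Correction Capability in Terms of the RGRW}
The next theorem contains both results of \cite[Section IV]{Kurihara2015}.

\begin{theorem}\label{thm:error}
The following are equivalent.
\begin{enumerate}
\item $M_{R,1}(\C_1,\C_2)>2t+\rho$.
\item The scheme is universally $t$-error-$\rho$-erasure-correcting in the noncoherent system.
\item The same holds in the coherent system.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
$1)\Rightarrow2)$: Suppose that $x,x'\in\C_1$ produce the same output,
\begin{align*}
\begin{bmatrix}I_n\\ x\end{bmatrix}A^\T+E=\begin{bmatrix}I_n\\ x'\end{bmatrix}A'^\T+E'.
\end{align*}
Multiplying on the left by $[\,-x'\ \ I_m\,]$ eliminates $A'$ and leaves
\begin{align*}
(x-x')A^\T=[\,-x'\ \ I_m\,](E'-E).
\end{align*}
The right side has rank at most $2t$. By Sylvester's inequality, the left side has rank at least $\rk(x-x')-\rho$. Hence $x-x'\in\C_2$ by Lemma~\ref{lma:first}, and the two messages agree.

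$2)\Rightarrow3)$: A sink that knows $A$ can place the header $A^\T$ on top of what it receives and run the noncoherent decoder.

$3)\Rightarrow1)$: If 1) fails, Lemma~\ref{lma:first} gives $c\in\C_1\setminus\C_2$ with $\rk c\leq2t+\rho$. Write $c=c_0+e-e'$ with matrices of rank at most $\rho$, $t$ and $t$, respectively. The right kernel of $c_0$ has dimension at least $n-\rho$ over $\Fq$, so some $A\in\Fq^{N\times n}$ of rank $n-\rho$ satisfies $c_0A^\T=0$. Then $cA^\T+e'A^\T=0\,A^\T+eA^\T$. The words $c$ and $0$ therefore give the same output, although they carry different messages.
\end{IEEEproof}

\section{A Strongly Secure Construction and Its Analysis}\label{sect:scheme}

\subsection{Description of the Scheme}
Let $1\leq l\leq k\leq n$. Let $\D\subseteq\Fm^{l+n}$ be a linear code of dimension $k$, and write its words as $[s,x]$ with $s\in\Fm^l$ and $x\in\Fm^n$. We require that
\begin{align}
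\wt s+\rk x>l+n-k\quad\text{for all nonzero }[s,x]\in\D.\label{eq:cond}
\end{align}
In \cite[Section V]{Kurihara2015}, $m\geq l+n$ and $\D$ is a maximum rank distance code, which means that $\rk[s,x]>l+n-k$ for its nonzero words. Such a code satisfies \eqref{eq:cond}, because $\rk[s,x]\leq\wt s+\rk x$.

\begin{lemma}\label{lma:rank}
Let $\Z\subseteq\{1,\dots,l\}$, and let $B\in\Fq^{\mu\times n}$ have rank $r$. Then the map $[s,x]\mapsto[s_\Z,xB^\T]$ on $\D$ has rank $\min\{|\Z|+r,k\}$.
\end{lemma}
\begin{IEEEproof}
A word in the kernel has $\wt s\leq l-|\Z|$ and $\rk x\leq n-r$. By \eqref{eq:cond}, the map is therefore injective if $|\Z|+r\geq k$. Otherwise, append $k-|\Z|-r$ rows over $\Fq$ to $B$ so that its rank becomes $k-|\Z|$. The new map is injective, and each added row has raised the rank of the map by at most one. So the original rank is at least $|\Z|+r$, and it cannot be larger.
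\end{IEEEproof}

In particular, $[s,x]\mapsto x$ is injective on $\D$ and $[s,x]\mapsto s$ is onto $\Fm^l$. Hence
\begin{align*}
\psi(s)\triangleq\{x:[s,x]\in\D\},\quad \C_2\triangleq\psi(0),\quad\C_1\triangleq\bigcup_s\psi(s)
\end{align*}
define a nested coset coding scheme with $\dim\C_1=k$ and $\dim\C_2=k-l$. For a maximum rank distance code $\D$, this is the scheme that \cite{Kurihara2015} describes by a systematic generator matrix.

\subsection{Analysis of the Scheme}
\begin{theorem}\label{thm:scheme}
This scheme satisfies
\begin{enumerate}
\item $K_{R,\mu}(\dC_2,\dC_1)=[\mu-\dim\C_2]^+$ for $0\leq\mu\leq k$;
\item $\Omega=k-1$;
\item $M_{R,1}(\C_1,\C_2)=n-k+1$.
\end{enumerate}
Thus Theorem~\ref{thm:main} holds with $K=[\mu-\dim\C_2]^+$ in this range, and the scheme is universally $t$-error-$\rho$-erasure-correcting if and only if $2t+\rho\leq n-k$.
\end{theorem}
\begin{IEEEproof}
Let $X$ be uniform on $\C_1$, so that $[S,X]$ is uniform on $\D$. The entropy of a linear function of $[S,X]$ is then its rank. For $B$ of rank $r$, Lemma~\ref{lma:rank} gives
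\begin{align*}
I(S_\Z;BX^\T)=|\Z|+\min\{r,k\}-\min\{|\Z|+r,k\}.
\end{align*}
Taking $\Z=\{1,\dots,l\}$ and maximizing over $r\leq\mu$ proves 1), by Theorem~\ref{thm:main}. For nonempty $\Z$, the right side vanishes exactly when $r\leq k-|\Z|$, which proves 2).

By \eqref{eq:cond}, every nonzero $x\in\C_1$ has $\rk x>n-k$. Now apply Lemma~\ref{lma:rank} to $\Z=\{1\}$ and the first $k-1$ rows of $I_n$. The map is onto, so some word of $\D$ has $s_1=1$ and $x_1=\dots=x_{k-1}=0$. This $x$ lies in $\C_1\setminus\C_2$ and has $\rk x\leq n-k+1$. Lemma~\ref{lma:first} gives 3).
\end{IEEEproof}

\subsection{Required Packet Length}
It remains to exhibit $\D$. Up to scaling of coordinates, the codes below are Gabidulin codes \cite{Gabidulin1985} in the first case and linearized Reed--Solomon codes with two blocks \cite{MP2018} in the second.

\begin{proposition}\label{prop:codes}
An explicit code $\D$ satisfying \eqref{eq:cond} exists if $m\geq l+n$, and also if $q\geq3$ and $m\geq n$.
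\end{proposition}
\begin{IEEEproof}
We choose $\alpha_1,\dots,\alpha_n\in\Fm$ and $\beta_1,\dots,\beta_l$ in an algebraic closure, such that these $l+n$ elements are linearly independent over $\Fq$ and $\beta_i^{q-1}\in\Fm$. If $m\geq l+n$, all of them can be taken in $\Fm$. If $q\geq3$ and $m\geq n$, take independent $\alpha_j$ and put $\beta_i=\theta\alpha_i$, where $\theta^{q-1}$ is a primitive element of $\Fm$. A primitive element is not a $(q-1)$-th power in $\Fm$, since $q-1>1$ divides $q^m-1$. So $\theta\notin\Fm$, which gives the required independence.

To each polynomial $f(z)=\sum_{h=0}^{k-1}f_hz^{q^h}$ over $\Fm$, assign the word $[s,x]$ with
\begin{align*}
s_i=f(\beta_i)/\beta_i,\qquad x_j=f(\alpha_j).
\end{align*}
Here $s_i\in\Fm$, because $q-1$ divides $q^h-1$. The roots of a nonzero $f$ form an $\Fq$-space of dimension less than $k$. This space contains $l-\wt s$ of the $\beta_i$, together with a subspace of $\Fq$-dimension $n-\rk x$ in the $\Fq$-span of the $\alpha_j$. Hence $(l-\wt s)+(n-\rk x)<k$. This is the inequality in \eqref{eq:cond}. It also shows that $[s,x]\neq0$, so the words form a code of dimension $k$.
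\end{IEEEproof}

For $k=n$, the length $m=n$ is the least possible. Indeed, if $\C_1=\Fm^n$ and $\Omega=n-1$, then Theorem~\ref{thm:strength} and Lemma~\ref{lma:first} give a word of rank weight $n$ in $\dC_{3,\{1\}}$, and so $m\geq n$.

\section{Conclusion}\label{sect:conc}
We have derived the leakage theorem of \cite{Kurihara2015}, for arbitrary distributions and arbitrary packet length, from one application of the chain rule in a basis adapted to the adversary and the message. The error correction theorems of that paper and the properties of its strongly secure scheme have been reduced to two short rank computations. The second computation also gives strongly secure schemes for every $m\geq n$ when $q\geq3$. Our construction does not cover $q=2$ with $n\leq m<l+n$.

\end{document}
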